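\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{col}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\def\eps{\varepsilon}
\def\I{\mathcal{I}}
\def\E{\mathcal{E}}
\def\n{\mathbf{n}}

\title{Independent transversals in unbalanced multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which part sizes $n_1,\dots,n_r$ force an independent transversal in every $r$-partite graph of maximum degree at most $\Delta$? For equal parts, this problem of Erd\H{o}s was solved by Szab\'o and Tardos and by Haxell and Szab\'o, and the answer depends on the parity of $r$. We solve it for all $r$ and all sizes $n_i\ge 7\Delta/4$: an independent transversal is forced if and only if there are no two disjoint sets of indices on each of which the numbers $2\Delta-n_i$ add up to at least $\Delta$. The parity phenomenon is thus a special case of number partitioning, and recognizing the forcing sizes is coNP-complete.

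Erd\H{o}s also asked how many independent transversals there must be. For fixed $r$ and ratios $n_i/\Delta$ in any closed subinterval of $(7/4,2)$, we determine this number up to a constant factor. Our counting theorem contains, apart from the constants, the result of Tang and Zhao on an even number of equal parts.
\end{abstract}

\section{Introduction}
In a graph $G$ with parts $V_1,\dots,V_r$, an \emph{independent transversal} (IT) is a set of $r$ pairwise nonadjacent vertices, one from every part. In 1972 Erd\H{o}s \cite{E72} asked, in the complementary form, which degree condition forces an IT and how many ITs it forces. Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} began the study of both questions. Haxell \cite{H95,H01} proved that parts of size $2\Delta$ suffice when the maximum degree is $\Delta$. For equal parts, work of Graver (see \cite{BES}), Jin \cite{J92}, Szab\'o and Tardos \cite{ST}, and Haxell and Szab\'o \cite{HS} led to the exact answer.

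\begin{thm}[\cite{HS,ST}]\label{thm:equal}
Let $r\ge2$. Every $r$-partite graph with parts of size $n$ and maximum degree at most $\Delta$ has an IT if and only if $\lfloor r/2\rfloor(2\Delta-n)<\Delta$.
\end{thm}

For the second question, Tang and Zhao \cite{TZ} showed that if $r$ is even and the maximum degree is $t$ below the threshold, then the minimum number of ITs is $\Theta(tn^{r-1})$.

In this paper we study both questions for parts of different sizes. For a vector $\n=(n_1,\dots,n_r)$ of positive integers, let $f(\n,\Delta)$ be the minimum number of ITs in an $r$-partite graph with $|V_i|=n_i$ and maximum degree at most $\Delta$. Define the \emph{deficiencies}
\[
\delta_i=\max\{0,2\Delta-n_i\},\qquad \delta(P)=\sum_{i\in P}\delta_i\quad\text{for }P\subseteq[r].
\]
Call $P$ \emph{heavy} if $\delta(P)\ge\Delta$ and \emph{light} otherwise. We say that $\n$ \emph{splits} if there are two disjoint heavy sets. Haxell's argument gives an IT when $\delta([r])<2\Delta$, while the construction of \cite{ST} adapts to show that $f(\n,\Delta)=0$ when $\n$ splits. Our main result says that, when no part is too small, splitting is the only obstruction.

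\begin{thm}\label{thm:main}
Suppose that
\begin{enumerate}
\item[(i)] $n_i\ge 7\Delta/4$ for all $i$, or
\item[(ii)] $n_i\ge 3\Delta/2$ and $\delta_i\le2\delta_j$ for all $i,j$.
\end{enumerate}
Then $f(\n,\Delta)>0$ if and only if $\n$ does not split.
\end{thm}

There is no restriction on $r$ or $\Delta$. For example, let $\Delta=100$. Nine parts of size $176$ force an IT, and they still do after we add any number of parts of size $200$. Five parts of size $180$ and four of size $175$ do not, although they have more vertices than nine parts of size $176$. Equal deficiencies split exactly when $\lfloor r/2\rfloor$ of them form a heavy set, so Part~(ii) contains Theorem~\ref{thm:equal} for all $r\ge4$. Our proof does not use that theorem. In general no efficiently computable formula can replace our criterion, unless $\mathrm{P}=\mathrm{NP}$.

\begin{col}\label{col:np}
It is coNP-complete to decide, given $\n$ and $\Delta$ in binary, whether $f(\n,\Delta)>0$.
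\end{col}

The number of ITs is governed by how far $\n$ is from splitting. For a light set $P$ put $t(P)=\Delta-\delta(P)$, and let
\[
\mu=\max\{0,2\Delta-\delta([r])\},\qquad
\tau=\min\{t(P)\,t(Q): P,Q\text{ are disjoint light sets}\}.
\]
The sets $P$ and $Q$ may be empty.

\begin{thm}\label{thm:count}
For every $r\ge2$ and $\eta>0$ there are $c,C,\Delta_0>0$ with the following property. Suppose that $\Delta\ge\Delta_0$, that $\eta\Delta\le n_i\le(2-\eta)\Delta$ for all $i$, and that $\delta([r])\le(9/4-\eta)\Delta$. If $\n$ does not split, then
\[
c\,(\mu\Delta+\tau)\Delta^{r-2}\le f(\n,\Delta)\le C\,(\mu\Delta+\tau)\Delta^{r-2}.
\]
\end{thm}

The bound on $\delta([r])$ is automatic if all $n_i\ge(7/4+\eta)\Delta$, see \eqref{eq:total}. For an even number of equal parts and degree $t=o(n)$ below the threshold, we have $\mu=\Theta(t)$ and $\tau=\Theta(t^2)$, and we recover the order of magnitude found in \cite{TZ}. For an odd number $r\ge11$ of equal parts $\mu$ vanishes, and the formula gives $\Theta(t^2n^{r-2})$.

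\medskip
Our proofs use the induced matching configurations of Haxell and Szab\'o \cite{HS}. They showed that, for equal parts near the threshold, an edge-minimal graph without an IT is a disjoint union of complete bipartite graphs. This fails for unequal parts, as we will see in Section~2. We prove instead that some of the parts are \emph{covered} by disjoint complete bipartite graphs, with further ``stray'' edges between them. These bipartite graphs link the parts in a tree-like way. A parity argument finds a cut of such a tree at which few vertices are on the wrong side. The main step removes this error completely: we show that the possible obstructions on one side of the cut are nested, and we examine the smallest one. For Theorem~\ref{thm:count} we follow \cite{TZ} in applying the Graph Removal Lemma and in counting the vertices that a configuration fails to dominate. We may have to do this twice, which produces the product $t(P)t(Q)$.

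\medskip
Other unbalanced forms of Haxell's theorem include the lopsided condition of King \cite{K} and the sharp condition for bipartite covers of Cambie, Haxell, Kang and Wdowinski \cite{CHKW}. Haxell and Wdowinski \cite{HW} gave a general method for constructing graphs without an IT and studied the examples that are unions of complete bipartite graphs. Haxell, Mittal and Zhao \cite{HMZ} extended the method of \cite{HS} to partial transversals with equal parts.

\subsection{Notation}
We write $[r]=\{1,\dots,r\}$ and $V_P=\bigcup_{i\in P}V_i$. An IT \emph{of $P$} is an IT of the parts indexed by $P$. The set of vertices with a neighbor in $D$ is $N(D)$, and $D$ \emph{dominates} $X$ if $X\subseteq N(D)$. We abbreviate $D\cup\{x\}$ and $D\setminus\{x\}$ to $D+x$ and $D-x$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\subsection{Organization of the paper}
Section~2 contains the constructions. In Section~3 we collect our tools and prove the covering lemma. Theorem~\ref{thm:main} and Corollary~\ref{col:np} are proved in Section~4, and the lower bound in Theorem~\ref{thm:count} in Section~5. Section~6 describes what remains open.

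%-------------------------------------
\section{Constructions}
All our examples are built from the following chain. It is one half of the graph of Szab\'o and Tardos \cite{ST}, assembled as in \cite{HW}.

\begin{cons}\label{cons}
Let $P$ be a nonempty light set or an inclusion-minimal heavy set. Start with one of its parts, with no edges, and let $K$ be this part. Add the other parts $V_i$ one at a time. Each time, join $\Delta$ vertices of $K$ completely to $\Delta$ vertices of $V_i$, and let the new $K$ consist of the unused vertices of $K\cup V_i$. Denote the final set by $K_P$.
\end{cons}

Once the parts in $P'$ have been added, we have $|K|=2\Delta-\delta(P')$. Since all proper subsets of $P$ are light, every step is possible. The vertices of $K_P$ are isolated, and all other vertices have degree $\Delta$. By induction, \emph{every IT of $P$ meets $K_P$}: an IT containing one of the $\Delta$ used vertices of the old $K$ must contain an unused vertex of $V_i$.

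\begin{prop}\label{prop:split}
If $\n$ splits, then $f(\n,\Delta)=0$.
\end{prop}
\begin{proof}
Take disjoint minimal heavy sets $P$ and $Q$. Then $|K_P|,|K_Q|\le\Delta$, and we join $K_P$ completely to $K_Q$.
\end{proof}

\begin{prop}
The upper bound in Theorem~\ref{thm:count} holds.
\end{prop}
\begin{proof}
Let $P,Q$ attain $\tau$, with $t(P)\le t(Q)$. We may assume that $P\ne\emptyset$ and $\mu<\Delta$, since otherwise the trivial bound $(2\Delta)^r$ suffices. Write $K_P=A\cup Z$ with $|A|=\Delta$ and $|Z|=t(P)$. If $Q\ne\emptyset$, write $K_Q=A'\cup Z'$ in the same way.

Suppose that $P\cup Q=[r]$. Then $Q\neq\emptyset$ and $t(P)+t(Q)=\mu$. Join $A$ completely to $A'$. Every IT meets $Z\cup Z'$, so there are at most $\mu(2\Delta)^{r-1}$ ITs.

Otherwise fix $k\notin P\cup Q$. By the definition of $\tau$, the set $Q+k$ is heavy. If $t(Q)\ge\eta\Delta/2$, take a minimal heavy set $Q'\subseteq Q+k$, use its chain in place of that of $Q$, and join $A$ completely to $K_{Q'}$. Every IT meets $Z$, so there are at most $t(P)(2\Delta)^{r-1}\le(4/\eta)\tau(2\Delta)^{r-2}$ ITs.

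If $t(Q)<\eta\Delta/2$, then $\delta_k\ge t(P)+t(Q)$. Partition $V_k$ into sets $B,B'$ with $|B|\le\Delta-t(Q)$ and $|B'|\le\Delta-t(P)$. Join $A$ completely to $B\cup Z'$, and $A'$ completely to $B'\cup Z$. An IT meeting $A$ would meet both $B'$ and $A'$, which is impossible. Similarly no IT meets $A'$. Hence every IT meets both $Z$ and $Z'$, and there are at most $\tau(2\Delta)^{r-2}$ ITs.
\end{proof}

The next example shows why stray edges cannot be ignored. For $\Delta\ge2$, take parts $A+a$, $B+b$ and $X\cup Y$, where $A,B,X,Y$ have size $\Delta-1$. Join consecutive sets in the sequence $X,A,\{b\},\{a\},B,Y$ completely. This graph has maximum degree $\Delta$, total deficiency $2\Delta+2$ and no IT. Deleting any edge creates an IT. However, the graph is connected and is not complete bipartite.

%-------------------------------------
\section{Preliminaries}
The following lemma is needed only in Section~5.

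\begin{lm}[Graph Removal Lemma \cite{EFR,RS}]\label{removal}
For all $k\ge2$ and $\alpha>0$ there is $\zeta>0$ such that every $N$-vertex graph with at most $\zeta N^k$ copies of $K_k$ can be made $K_k$-free by deleting at most $\alpha N^2$ edges.
\end{lm}

Following \cite{HS}, an \emph{induced matching configuration} (IMC) \emph{on $S$} is a set $I\subseteq V_S$ that induces a perfect matching whose edges, viewed as pairs of parts, form a spanning tree on $S$. Thus $|I|=2|S|-2$, and $I=\emptyset$ if $|S|=1$. Root this tree at $i\in S$, and take from each edge the endpoint farther from the root. This gives an IT of $S-i$. Therefore
\begin{equation}\label{eq:root}
\text{if }x\in V_S\setminus N(I),\text{ then }I+x\text{ contains an IT of }S\text{ through }x.
\end{equation}
We call $I$ \emph{dominating} if it dominates $V_S$.

The next lemma is Haxell's alternating tree argument \cite{H95}, see also \cite{HS}. We include the proof because we need this particular form. Edges inside the parts are allowed here.

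\begin{lm}\label{lm:haxell}
Let $H$ have vertex partition $V_0,V_1,\dots,V_m$. Suppose that $[m]$ has an IT but $H$ does not. Then there are $S\ni0$ and a set $J\subseteq V_S$ dominating $V_S$ such that $J$ is an IMC on $S$ or $|J|\le2|S|-3$.
\end{lm}
\begin{proof}
Consider an IT $T$ of $[m]$ and vertices $x_1,\dots,x_k$, where $k\ge0$. Put $Y_j=N(x_j)\cap T$ and $J_j=\bigcup_{l\le j}(Y_l+x_l)$. We require that $Y_j\ne\emptyset$, that $x_j\notin N(J_{j-1})$, and that $x_j$ lies in $V_0$ or in a part meeting $Y_1\cup\dots\cup Y_{j-1}$. The sets $Y_j$ are then disjoint. Choose these objects so that $(|Y_1|,\dots,|Y_k|,\infty)$ is lexicographically smallest. Let $J=J_k$, and let $S$ consist of $0$ and the indices of the parts meeting $\bigcup Y_j$. If all $|Y_j|=1$, then $J$ is an IMC on $S$. Otherwise $|J|\le2|S|-3$.

Suppose that $x\in V_S\setminus N(J)$. Then $x$ has no neighbor in $T$, as otherwise we could append it. Since $H$ has no IT, $x\notin V_0$. So $x$ lies in the part of some $y\in Y_j$. Replacing $y$ by $x$ in $T$ preserves $Y_1,\dots,Y_{j-1}$ and shrinks $Y_j$. If $Y_j$ remains nonempty, then $x_1,\dots,x_j$ contradicts our choice. Otherwise repeat the argument with $x_j$ in the role of $x$. The index $j$ decreases each time, so we reach a contradiction.
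\end{proof}

For the rest of this section and in Section~4, $G$ is an $r$-partite graph with maximum degree at most $\Delta$ and parts of size at most $2\Delta$. Thus $|V_P|=2|P|\Delta-\delta(P)$. Applying Lemma~\ref{lm:haxell} to a minimal set of parts of $G-K$ without an IT gives Haxell's theorem in the following form:
\begin{equation}\label{eq:haxell}
\text{if }\delta(W)+|K\cap V_W|<2\Delta,\text{ then }W\text{ has an IT disjoint from }K.
\end{equation}

\begin{lm}\label{lm:extend}
Suppose that $G$ has no IT and $\delta([r])<3\Delta$. Let $I$ be an IMC on $S$ such that $[r]\setminus S$ has an IT disjoint from $N(I)$. Then $I$ is contained in a dominating IMC on some $S'\supseteq S$.
\end{lm}
\begin{proof}
Delete $N(I)$ and merge what is left of $V_S$ into one part $V_0$. By \eqref{eq:root}, the new graph has no IT. Let $J$ be given by Lemma~\ref{lm:haxell}, and let $S'\supseteq S$ be the corresponding set of original parts. Then $I\cup J$ dominates $V_{S'}$. If it is not an IMC on $S'$, then $|I\cup J|\le2|S'|-3$, which gives $\delta(S')\ge3\Delta$, a contradiction.
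\end{proof}

We now prove the covering lemma. The exchange of vertices in its first step is an idea from \cite{HS}.

\begin{lm}\label{lm:cover}
Suppose that $G$ has no IT and $\delta([r])<5\Delta/2$. Then there are a nonempty set $S\subseteq[r]$ and a partition of $V_S$ into $2|S|-2$ nonempty \emph{classes}, arranged in \emph{pairs} $\{C,\overline C\}$, with the following properties.
\begin{enumerate}
\item Every vertex of $C$ is adjacent to every vertex of $\overline C$.
\item The dominating IMCs on $S$ include every set that consists of one vertex from each class and has no edge between different pairs.
\item Every edge of a dominating IMC on $S$ joins the two classes of a pair.
\end{enumerate}
\end{lm}
\begin{proof}
Lemma~\ref{lm:haxell}, applied to a minimal set of parts without an IT, gives a dominating IMC. Let $S$ be inclusion-maximal among the sets that have one, and let $\I$ be the family of dominating IMCs on $S$. If $|S|=1$, then $V_S=\emptyset$ and we are done. Otherwise put $\omega=\delta(S)-2\Delta$. Every $I\in\I$ satisfies $|N(I)\setminus V_S|\le|I|\Delta-|V_S|=\omega$. Hence $0\le\omega<\Delta/2$, and by \eqref{eq:haxell},
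\begin{equation}\label{eq:outside}
[r]\setminus S\text{ has an IT disjoint from }N(I+x),\text{ for all }I\in\I\text{ and }x\in V_S.
\end{equation}

\smallskip\noindent\textbf{Step 1: exchanges.}
Let $uv$ be an edge of $I\in\I$. Removing it cuts the tree into two components. Partition $V_S\setminus N(I-u-v)$ accordingly into $X_u\ni u$ and $X_v\ni v$. Then
\[
|X_u|+|X_v|\ge2\Delta-\omega>3\Delta/2.
\]
Every $x\in X_u$ is adjacent to $v$. Otherwise \eqref{eq:root}, applied to the two components with $x$ and $v$, gives an IT of $S$ inside $I+x$, and this extends to an IT of $G$ by \eqref{eq:outside}. So $I-u+x$ is an IMC on $S$. It belongs to $\I$ by \eqref{eq:outside}, Lemma~\ref{lm:extend} and the maximality of $S$. Repeating the argument in $I-u+x$ shows that $X_u$ is completely joined to $X_v$. In particular, both sets have size at most $\Delta$, and hence more than $\Delta/2$.

\smallskip\noindent\textbf{Step 2: the classes.}
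Call the ordered pairs $(X_u,X_v)$ arising from $\I$ \emph{blocks}. Two blocks $(X,Y)$ and $(X',Y')$ are \emph{equivalent} if $X\cap X'\ne\emptyset$. In that case $|Y\cup Y'|\le\Delta$, so $Y\cap Y'\neq\emptyset$ and $|X\cup X'|\le\Delta$. By symmetry, $Y\cap Y'\ne\emptyset$ also implies equivalence.

This relation is transitive. Indeed, if $(X_2,Y_2)$ is equivalent to two inequivalent blocks $(X_1,Y_1)$ and $(X_3,Y_3)$, then
\[
\frac{9\Delta}2<\sum_{j=1}^3\big(|X_j|+|Y_j|\big)\le|X_1\cup X_2|+|X_2\cup X_3|+|Y_1\cup Y_2|+|Y_2\cup Y_3|\le4\Delta,
\]
which is absurd. For each equivalence class of blocks, let $C$ be the union of the first coordinates and $\overline C$ the union of the second coordinates. These are our classes. They are pairwise disjoint, Part~3 holds, and every vertex of $C$ has more than $\Delta/2$ neighbors in $\overline C$. For $I\in\I$ the sets $X_u$, $u\in I$, are disjoint, so the vertices of $I$ lie in different classes. An exchange does not alter the set of classes met by $I$.

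Fix $z\in V_S$ and $I\in\I$. As long as $z$ has a neighbor $u\in I$ with $X_u\not\subseteq N(z)$, exchange $u$ for a vertex of $X_u\setminus N(z)$. At the end $z$ has at most one neighbor in $I$, because the sets $X_u$ are disjoint and larger than $\Delta/2$. As $I$ is dominating, there is exactly one, say $u$. If $v$ is the partner of $u$, then $z\in X_u\cup X_v$. Therefore the classes met by the original $I$ cover $V_S$, and there are exactly $2|S|-2$ classes.

Now let $z\in C$ and $w\in\overline C$. By Step~1 some $I\in\I$ contains $w$. Run the same process, but never exchange $w$. For $u\ne w$ the set $X_u$ is disjoint from $\overline C$, and so it is not contained in $N(z)$. Hence $w$ is the only possible neighbor of $z$ in the final $I$. This proves Part~1.

\smallskip\noindent\textbf{Step 3: Part 2.}
Put $s(C)=\Delta-|C|\ge0$. Then $\sum_Cs(C)=\omega$, and a vertex of $\overline C$ has at most $s(C)$ neighbors outside $C$. Let $I'$ be a set as in Part~2, and take $I\in\I$. For each class $C$ in turn, replace the vertex $u\in I\cap C$ by a vertex of $C$ that is adjacent to no vertex of $I\cup I'$ from another pair. At least $|C|-2(\omega-s(C))>0$ vertices qualify. They lie in $X_u$, so each replacement is an exchange. After this, we can exchange the vertices of $I$ for those of $I'$, one at a time. Hence $I'\in\I$.
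\end{proof}

We keep the notation $S$, $\omega$ and $s(C)$, and write $C(x)$ for the class of $x$. An edge between different pairs is \emph{stray}. A \emph{partial selection} is a subset of $V_S$ with at most one vertex in each class and no stray edge. It is a \emph{selection} if it meets every class. Given a partial selection, at least $|C|-(\omega-s(C))=\Delta-\omega$ vertices of each class $C$ have no stray edge to it. This gives the first of two facts that we use repeatedly. The second follows by extending to a selection.
\begin{itemize}
\item[(E)] A partial selection can be extended to any further classes. In doing so we may avoid, in each of these classes, a prescribed set of fewer than $\Delta-\omega$ vertices.
\item[(F)] For nonempty $P\subseteq S$, a partial selection has at most $|P|-1$ edges inside $V_P$. If equality holds, these edges form a spanning tree on $P$.
\end{itemize}

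%-------------------------------------
\section{Proof of Theorem~\ref{thm:main}}
Let $G$ be as in Lemma~\ref{lm:cover}, with nonempty parts. Then $|S|\ge2$.

Take a selection $I$ and a vertex $y\in I$. Remove the edge at $y$ from the tree. Let $P$ be the component containing the partner of $y$, and let $\E$ be the set of the $|P|-1$ pairs whose edges lie in this component. We call $(P,\E,y)$ a \emph{side}. Any vertex of $\overline{C(y)}$ with no stray edge to $I$ can replace the partner of $y$, and so lies in $V_P$. Hence
\begin{equation}\label{eq:side}
|\overline{C(y)}\setminus V_P|\le\omega<\Delta-\omega.
\end{equation}
A \emph{frame} of the side is a set $J\subseteq V_P$, consisting of one vertex from each class of $\E$, such that $J+y$ is a partial selection. A vertex of $V_P$ is \emph{exposed} if it lies outside $N(J+y)$ for some frame $J$. A \emph{trap} is a side with no exposed vertex. In a trap, $V_P$ is dominated by $2|P|-1$ vertices, so $P$ is heavy. Our goal is the following result.

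\begin{thm}\label{thm:traps}
If $\omega<\Delta/4$, then there are two traps on disjoint sets of parts.
\end{thm}

An edge $y_1y_2$ of a selection $I$ defines a \emph{cut}, which consists of the sides $(W_1,\E_1,y_2)$ and $(W_2,\E_2,y_1)$. A class \emph{belongs to} $W_i$ if its vertex in $I$ lies in $V_{W_i}$. Let $s_i$ be the sum of $s(C)$ over these $2|W_i|-1$ classes, so that $s_1+s_2=\omega$. Let $F_i$ be the set of vertices of $V_{W_i}$ whose class does not belong to $W_i$. We call these vertices \emph{foreign}. Counting $V_{W_1}$ and $V_{W_2}$ class by class gives
\begin{equation}\label{eq:balance}
\delta(W_1)+|F_1|=\Delta+s_1+|F_2|,\qquad \delta(W_2)+|F_2|=\Delta+s_2+|F_1|.
\end{equation}
Every exposed vertex of either side is foreign.

\begin{lm}\label{lm:cut}
Some cut has at most $2\omega$ foreign vertices. If there are no stray edges, then some cut has none.
\end{lm}
\begin{proof}
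Suppose not, and fix a selection $I$ and an edge $e_1$ of it. Given distinct edges $e_1,\dots,e_k$ of $I$, choose a vertex $z_k$ that is foreign for the cut at $e_k$ and has no stray edge to $I\cup\{z_1,\dots,z_{k-1}\}$. Let $e_{k+1}$ be the edge of $I$ in the pair of $z_k$. The choice is possible because $z_1,\dots,z_{k-1}$ lie in different pairs, so stray edges exclude at most $2\omega$ vertices. Stop as soon as $e_{k+1}=e_j$ for some $j\le k$.

The pair of each $g\in\{e_j,\dots,e_k\}$ now contains exactly one of $z_j,\dots,z_k$, which we denote by $z(g)$. Define a digraph on these edges, with an arc $g\to e$ if $z(g)$ is foreign for the cut at $e$. It has a directed cycle, possibly a loop. Let $Z$ be a shortest one, so that $Z$ spans no other arcs. For each $g\in Z$, replace the vertex of $I$ in the class of $z(g)$ by $z(g)$. The result is a selection, so its edges form a tree on $S$.

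View the edges as vectors in $\mathbb F_2^S$. The edge replacing $g$ equals $g$ plus the sum of all edges $e$ of $I$ for whose cut $z(g)$ is foreign. In the sum of the new edges, every member of $Z$ therefore occurs exactly twice. So this sum lies in the span of the unchanged edges. This is impossible, since the edges of a tree are linearly independent.
\end{proof}

By \eqref{eq:balance}, both sides of this cut have deficiency at least $\Delta-2\omega$. The next lemma is what allows us to remove the error term.

\begin{lm}\label{lm:key}
Suppose that a cut satisfies $|F_1|<\Delta-\omega$ and $\pi:=s_1+|F_2|<\Delta-\omega$. Then there is a trap on a subset of $W_1$ or on a proper subset of $W_2$.
\end{lm}
\begin{proof}
A \emph{pocket in $W_i$} is a side $(P,\E,y)$ with $P\subseteq W_i$ and $\E\subseteq\E_i$ all of whose exposed vertices lie in $F_i$. For instance, $(W_1,\E_1,y_2)$ is a pocket in $W_1$.

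\begin{clm}\label{clm:pocket}
If $z\in F_1$, then the pair of $z$ is in $\E_2$, and there is a pocket $(Q,\E,z)$ in $W_2$ with $Q\ne W_2$. The same holds with the indices $1$ and $2$ interchanged.
\end{clm}
\begin{proof}
We use only that $|F_1|,|F_2|<\Delta-\omega$. By (E), whenever we extend a partial selection we can require the new vertices to be non-foreign. If $z\in C(y_2)$, then extending $\{z\}$ in this way to the classes belonging to $W_1$ gives $|W_1|$ edges inside $V_{W_1}$, contrary to (F). So the pair of $z$ is in $\E_2$.

Consider the selections whose only foreign vertex is $z$. In each of them the pairs of $\E_1$ form a spanning tree on $W_1$, and the edges inside $V_{W_2}$ form a forest with two components. Hence the side $(Q,\E,z)$ satisfies $Q\subsetneq W_2$ and $\E\subseteq\E_2$. Choose such a selection with $|Q|$ maximum.

Suppose that some $x\in V_Q\setminus F_2$ lies outside $N(J+z)$ for a frame $J$. Its class is neither $\overline{C(z)}$ nor a class of $\E$. If $x\in C(z)$, then by \eqref{eq:side} we can add a vertex of $\overline{C(z)}\cap V_Q$ to $J+x$, contrary to (F). So $J+z+x$ is a partial selection. Add a vertex of $\overline{C(z)}\cap V_Q$ to it, and complete it with non-foreign vertices. The new side of $z$ contains $Q$, the edges of $J$, and also the edge at $x$. It is therefore larger than $Q$, a contradiction.
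\end{proof}

For every $P\subseteq W_1$, equation \eqref{eq:balance} gives
\begin{equation}\label{eq:size}
|V_P\setminus F_1|\ge(2|P|-1)\Delta-\pi.
\end{equation}
If $(P,\E,y)$ is a pocket in $W_1$ with frame $J$, then the $2|P|-1$ vertices of $J+y$ dominate $V_P\setminus F_1$. So each of them has at most $\pi$ neighbors outside $V_P$, and consequently
\begin{equation}\label{eq:robust}
|C\setminus V_P|\le\pi<\Delta-\omega\quad\text{for every class $C$ of }\E.
\end{equation}

\begin{clm}\label{clm:nested}
If $(P,\E,y)$ and $(P',\E',y')$ are pockets in $W_1$, then $P\subseteq P'$ or $P'\subseteq P$.
\end{clm}
\begin{proof}
Suppose not. After interchanging the two pockets if necessary, we may assume that the pair of $y$ is not in $\E'$ or that the pair of $y'$ is in $\E$. Take frames $J,J'$ and put $D=J+y$ and $D'=J'+y'$.

Let $\mathcal N$ be the set of pairs in $\E'$ that do not meet $D$. By (E) and \eqref{eq:robust}, we can extend $D$ to the classes of $\mathcal N$ using vertices of $V_{P'}$. The new vertices are not foreign and have no neighbor in $D$. As $(P,\E,y)$ is a pocket, they lie outside $V_P$. Hence $|\mathcal N|\le|P'\setminus P|-1$ by (F).

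A vertex of $D'$ whose class is missed by $D$ lies in a pair of $\mathcal N$, or in $J'\cap\overline{C(y)}$, or equals $y'$. By our assumption there are at most $2|\mathcal N|+1$ such vertices. Any other $u\in D'$ has at most $s(\overline{C(u)})$ neighbors outside $N(D)$. Therefore
\[
|V_{P\cup P'}\setminus F_1|\le|N(D\cup D')|\le\big(|D|+2|\mathcal N|+1\big)\Delta+\omega\le\big(2|P\cup P'|-2\big)\Delta+\omega.
\]
Together with \eqref{eq:size} this gives $\pi+\omega\ge\Delta$, a contradiction.
\end{proof}

Suppose that the lemma fails. Take a pocket in $W_1$ whose set $P$ of parts is smallest. It is not a trap, so it has an exposed vertex $z\in F_1\cap V_P$. Let $(Q,\E,z)$ be given by Claim~\ref{clm:pocket}. This is not a trap either, so there are a frame $J$ and a vertex $y\in (F_2\cap V_Q)\setminus N(J+z)$. Applying Claim~\ref{clm:pocket} to $y$, we obtain a pocket $(P',\E',y)$ in $W_1$. By Claim~\ref{clm:nested} and the choice of $P$, we have $z\in V_P\subseteq V_{P'}$.

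The pairs met by $J+z$ are in $\E_2$, while the pair of $y$ and the pairs of $\E'$ are in $\E_1$. Thus $J+z+y$ is a partial selection. By (E), \eqref{eq:side} and \eqref{eq:robust}, we can add to it a partner of $z$ in $V_Q$, a partner of $y$ in $V_{P'}$, and a vertex in $V_{P'}$ from each class of $\E'$. This gives $|P'|+|Q|$ edges inside $V_{P'\cup Q}$, contrary to (F).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traps}]
We have $3\omega<\Delta-\omega$, so Lemma~\ref{lm:key} applies to the cut from Lemma~\ref{lm:cut}. By \eqref{eq:balance}, both sides of this cut have deficiency at most $\Delta+3\omega$. Hence there is a trap $(U,\E,y)$ with $\delta(U)\le\Delta+3\omega$. Choose one with $U$ inclusion-minimal.

Now consider a cut that has this trap as its side $W_2$, and let $J$ be a frame of the trap. The set $J+y$ dominates $V_U$ and every class belonging to $U$. Thus
\[
|F_1|\le(2|U|-1)\Delta-|V_U|=\delta(U)-\Delta\le3\omega.
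\]
At most $s_2$ vertices of $N(J+y)$ lie outside the classes belonging to $U$. So $|F_2|\le s_2$ and $\pi\le\omega$. Lemma~\ref{lm:key} applies again. By the minimality of $U$, the trap it provides is on a subset of $W_1$, which is disjoint from $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:split}. For the other, suppose that $\n$ does not split and that $G$ is a graph with these part sizes, maximum degree at most $\Delta$ and no IT. We may assume that all $n_i\le2\Delta$ and that $G$ is edge-minimal. A minimal heavy set has deficiency less than $\Delta+\max_i\delta_i$, and its complement is light. Hence
\begin{equation}\label{eq:total}
\delta([r])<2\Delta+\max_i\delta_i,
\end{equation}
which is also true if there is no heavy set. So Lemma~\ref{lm:cover} applies. Under (i) we have $\omega<\Delta/4$, and Theorem~\ref{thm:traps} gives two disjoint heavy sets, a contradiction.

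Assume (ii). Then $\delta([r]-k)<2\Delta$ for every $k$. Otherwise, divide $[r]-k$ greedily into two sets whose deficiencies differ by at most $\max_i\delta_i\le2\delta_k$. Adding $k$ to the one with smaller deficiency shows that $\n$ splits. It follows that every dominating IMC is on $[r]$.

For an edge $uv$, the graph $G-uv$ has an IT, which must contain $u$ and $v$. By Lemma~\ref{lm:extend} with $I=\{u,v\}$, this edge lies in a dominating IMC. By Part~3 of Lemma~\ref{lm:cover}, there are no stray edges. Lemma~\ref{lm:cut} now gives a cut without foreign vertices, and both of its sides are heavy by \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{col:np}]
We interpret the problem on the vectors satisfying (i). There a split certifies that $f(\n,\Delta)=0$, so the problem is in coNP. For hardness, let $a_1,\dots,a_m$ be an instance of \textsc{Partition} with sum $2s$. Take $\Delta=11s$ and the deficiencies $a_1,\dots,a_m$, together with ten copies of $2s$. Then (i) holds. The total deficiency is $2\Delta$, and the vector splits if and only if some of the $a_i$ add up to $s$. For unrestricted vectors, this proves coNP-hardness only.
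\end{proof}

%-------------------------------------
\section{Proof of Theorem~\ref{thm:count} (lower bound)}
Let $G$ have part sizes $\n$ and maximum degree at most $\Delta$. Choose
\[
1/\Delta_0\ll\zeta\ll\eps\ll\gamma\ll\eta,1/r,\qquad \beta_1=\eps^{1/4},\qquad\beta_2=\beta_1^{1/4}.
\]
The constants in $O(\cdot)$ depend only on $r$, and those in $\Omega(\cdot)$ only on $r$ and $\eta$. The words light and heavy, and the functions $\delta$ and $t$, always refer to $\n$ and $\Delta$. Since $\mu\Delta+\tau\le3\Delta^2$, we may assume that $G$ has fewer than $\zeta\Delta^r$ ITs.

\begin{lm}\label{lm:clean}
Suppose that $W\subseteq[r]$ has fewer than $\zeta\Delta^{|W|}$ ITs disjoint from $K$. Then $G[V_W\setminus K]$ can be turned into a graph without an IT by deleting at most $\eps\Delta$ vertices and adding at most $\eps\Delta$ edges at each remaining vertex.
\end{lm}
\begin{proof}
This is trivial if $|W|\le1$. Otherwise apply Lemma~\ref{removal} to the partite complement, padded with isolated vertices to order $2r\Delta$. It shows that adding at most $\eps^2\Delta^2/2$ edges destroys all ITs. Delete the vertices that lie in more than $\eps\Delta$ new edges.
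\end{proof}

We call the result a \emph{cleaned} graph, and we use the same name if further vertices are deleted. We apply Sections~3 and~4 to cleaned graphs with the degree bound $\lfloor(1+\eps)\Delta\rfloor$. This changes the deficiencies by $O(\eps\Delta)$.

A \emph{$\beta$-system} on $P$ consists of $2|P|-2$ disjoint subsets of $V_P$, again called classes and arranged in pairs, such that
\begin{itemize}
\item each class has between $(1-\beta)\Delta$ and $(1+\beta)\Delta$ vertices, and each of them has at least $(1-\beta)\Delta$ neighbors, in $G$, in the other class of its pair;
\item for every choice of one vertex from each class, the chosen pairs form a spanning tree on $P$.
\end{itemize}
A \emph{frame} of the system is such a choice with no edge of $G$ between different pairs. Statement \eqref{eq:root} holds for frames, and a frame has $O(\beta\Delta)$ neighbors outside the classes. A vertex $b\notin V_P$ is a \emph{$\beta$-guard} of $P$ if $P$ is light, $t(P)\le\beta\Delta$, and $b$ has at least $(1-\beta)\Delta$ neighbors in $V_P$ outside the classes of some $\beta$-system on $P$. If $\beta\le\beta_2$, a greedy choice then gives $\Omega(\Delta^{2|P|-2})$ frames $J$ that contain no neighbor of $b$. Each of them satisfies
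\begin{equation}\label{eq:undom}
|V_P\setminus N(J+b)|\ge|V_P|-(2|P|-1)\Delta=t(P).
\end{equation}
By \eqref{eq:root}, a frame together with such an undominated vertex yields an IT of $P$. Every IT arises in this way $O(\Delta^{|P|-1})$ times.

\begin{lm}\label{lm:guard}
Let $\eps\le\theta\ll1/r$, and apply Lemma~\ref{lm:cover} to a cleaned graph. Let $P\subseteq S$ be light, let $\E$ be a set of $|P|-1$ pairs, and let $b\notin V_P$. If all but $\theta\Delta$ vertices of $V_P$ lie in $N_G(b)$ or in a class of $\E$, then $b$ is a $\theta^{1/3}$-guard of $P$.
\end{lm}
\begin{proof}
The set $V_P$ has $(2|P|-1)\Delta+t(P)$ vertices, and it is almost covered by $2|P|-1$ sets of size at most $(1+\eps)\Delta$. So $t(P)=O(\theta\Delta)$, and each of these sets contains $(1-O(\theta))\Delta$ vertices of $V_P$ that lie in no other one. In particular, every vertex in a class of $\E$ is in $O(\theta\Delta)$ stray edges. In each class $C$ keep only the sets $C\cap V_i$ with $i\in P$ that have at least $\sqrt\theta\Delta$ vertices. If we choose one of these sets from each class, we can find a partial selection in them greedily. By (F), the reduced classes form an $O(\sqrt\theta)$-system on $P$.
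\end{proof}

\subsection*{Step 1: there are many guards.}
We claim that at least $\eps\Delta$ vertices are $\beta_1$-guards of a set $P$ with $t(P)\ge\mu/2$. Otherwise, clean $G$ and delete all these vertices. The parts remain nonempty, and the total deficiency remains below $9\Delta/4$. Theorem~\ref{thm:traps} gives two disjoint traps. Let $(P,\E,y)$ be the one with the smaller value of $\delta$. As $\n$ does not split, $P$ is light. Also $2\delta(P)\le\delta([r])$, so $t(P)\ge\mu/2$.

Work in the cleaned graph. Since $P$ is light and $2|P|-1$ vertices dominate its parts, each class of $\E$ has $O(\eps\Delta)$ vertices outside $V_P$. Suppose that a remaining vertex $x\in V_P$ is neither in a class of $\E$ nor adjacent to $y$. If $x\in C(y)$, then (E) and \eqref{eq:side} give a partial selection through $x$ with $|P|$ edges inside $V_P$, contrary to (F). Otherwise (E), applied to $\{x,y\}$, gives a frame showing that $x$ is exposed. So no such $x$ exists. By Lemma~\ref{lm:guard} with $\theta=3\eps$, the vertex $y$ is a $\beta_1$-guard of $P$. But $y$ was not deleted, which proves the claim.

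\subsection*{Step 2: the first undominated vertex.}
Let $b\in V_k$ be one of these guards, with set $P$, and put $W=[r]\setminus(P+k)$. As $\delta_k\ge\eta\Delta>t(P)$, the set $P+k$ is heavy. Hence $W$ is light.

Consider all $(J,z)$ where $J$ is a frame with no neighbor of $b$ and $z\in V_P\setminus N(J+b)$. Call $(J,z)$ \emph{good} if $W$ has at least $\zeta\Delta^{|W|}$ ITs disjoint from $N(J+b+z)$. If at least half of them are good, then by \eqref{eq:undom} the vertex $b$ lies in
\[
\Omega\big(t(P)\Delta^{|P|-1+|W|}\big)=\Omega\big(t(P)\Delta^{r-2}\big)
\]
ITs of $G$. We have $t(P)\ge\mu/2$ and $t(P)\Delta=t(P)t(\emptyset)\ge\tau$. So if this happens for every guard from Step~1, summing over $b$ finishes the proof.

We may therefore fix $b$, $P$, a frame $J$ and a set $Z\subseteq V_P$ with $|Z|\ge t(P)/2$ such that no $(J,z)$ with $z\in Z$ is good. For $z\in Z$, clean $G[V_W\setminus N(J+b+z)]$. The set $J+b$ has $O(\beta_1\Delta)$ neighbors in $V_W$, so the cleaned graph has total deficiency at most $(2+O(\beta_1))\Delta$. Let $Q\subseteq W$ be the set given by Lemma~\ref{lm:cover}. All but $O(\beta_1\Delta)$ vertices of $V_Q$ lie in $N(z)$ or in one of its classes. By Lemma~\ref{lm:guard}, $z$ is a $\beta_2$-guard of $Q$.

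In particular $\delta([r])\ge\delta(P)+\delta(Q)+\delta_k>2\Delta$, so $\mu=0$. It remains to find $\Omega(\tau\Delta^{r-2})$ ITs.

\subsection*{Step 3: the second undominated vertex.}
Fix $z\in Z$ and its set $Q$, and let $R=[r]\setminus(P\cup Q)$. Then $\delta(R)\le\Delta/3$. By Lemma~\ref{lm:clean} and \eqref{eq:haxell},
\begin{equation}\label{eq:R}
R\text{ has at least }\zeta\Delta^{|R|}\text{ ITs disjoint from }K\text{ whenever }|K\cap V_R|\le3\Delta/2.
\end{equation}
Consider all $(J',y)$ where $J'$ is a frame of the system on $Q$ with no neighbor of $z$, and $y\in V_Q\setminus N(J'+z)$. Note that $J'+z$ has $O(\beta_2\Delta)$ neighbors outside $V_Q$. Call $y$ \emph{free} if it has at least $\gamma\Delta$ nonneighbors in every class of the system on $P$. By \eqref{eq:undom}, in each of the following two cases the relevant choices of $(J',y)$ yield $\Omega(t(Q)\Delta^{|Q|-1})$ different ITs of $Q$.

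\smallskip\noindent\textbf{Case 1: $y$ is free for at least half of the choices.}
For each such $(J',y)$, a greedy choice gives $\Omega(\Delta^{2|P|-2})$ frames on $P$ that are disjoint from $N(J'+y+z)$. They yield $\Omega(\Delta^{|P|-1})$ ITs of $P$ through $z$. All chosen vertices together have at most $(1+O(\beta_2))\Delta$ neighbors in $V_R$. By \eqref{eq:R}, the vertex $z$ lies in $\Omega(t(Q)\Delta^{r-2})$ ITs of $G$.

\smallskip\noindent\textbf{Case 2: $y$ is not free for at least half of the choices.}
Fix such a choice $(J',y)$, and a class $C$ of the system on $P$ in which $y$ has fewer than $\gamma\Delta$ nonneighbors. Then $y$ has at most $2\gamma\Delta$ neighbors outside $C$. We construct many ITs of $P$ that avoid $C$.

A \emph{piece} is an intersection of a class with a part that has at least $3\gamma\Delta$ vertices. A choice of one piece from each class determines a spanning tree on $P$. Remove the edge corresponding to $C$, and let $U\subsetneq P$ be the component containing the chosen piece of $C$. Make the choice with $|U|$ maximum. The class paired with $C$ has no piece in $V_U$, since switching to it would create a cycle. The classes of the edges in the other component have no piece in $V_U$ either, since switching to one would enlarge $U$. So only $2|U|-1$ classes have a piece in $V_U$.

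On the other hand, $\delta(U)\le\delta(P)-\eta\Delta$ gives $|V_U|\ge(2|U|-1+\eta)\Delta$. Hence some $V_i$ with $i\in U$ has at least $\eta\Delta/(2r)$ vertices outside all classes. Root the tree at $i$. For each edge choose a vertex from the piece farther from the root. This never uses $C$. Then choose a vertex of $V_i$ outside the classes. At every step there are $\Omega(\Delta)$ choices that have no neighbor in $J'+y$ or among the earlier choices.

We obtain $\Omega(\Delta^{|P|})$ ITs of $P$. Each of them, together with $J'+y$, has at most $(1+O(\gamma))\Delta$ neighbors in $V_R$. By \eqref{eq:R}, $G$ has $\Omega(t(Q)\Delta^{r-1})$ ITs.

\medskip
If Case~2 occurs for some $z\in Z$, we are done, because $t(Q)\Delta\ge\tau$. Otherwise we sum the bound of Case~1 over $z\in Z$. Since $|Z|\ge t(P)/2$ and $t(P)t(Q)\ge\tau$ for each $z$, we again obtain $\Omega(\tau\Delta^{r-2})$ ITs. This proves Theorem~\ref{thm:count}.\qed

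%-------------------------------------
\section{Concluding Remarks}
We have not determined the forcing sizes when some parts are small, but we expect the same criterion to hold.

\begin{conj}\label{conj}
For all positive integers $\Delta,n_1,\dots,n_r$, we have $f(\n,\Delta)>0$ if and only if $\n$ does not split.
\end{conj}

Theorem~\ref{thm:traps} proves this whenever $\delta([r])<9\Delta/4$, whatever the individual sizes. It is also true if some $n_i\le\Delta$: if $\n$ does not split, then $[r]-i$ is light, and by \eqref{eq:haxell} every vertex of $V_i$ lies in an IT. By \eqref{eq:total}, the remaining cases satisfy $9\Delta/4\le\delta([r])<3\Delta$. Lemma~\ref{lm:cover} is available below $5\Delta/2$. A first test beyond that range is given by three parts of size $\Delta+1$ together with any number of parts of size $2\Delta$. Conjecture~\ref{conj} would also extend the membership in coNP in Corollary~\ref{col:np} to vectors that do not satisfy (i).

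In Theorem~\ref{thm:count} we used the assumption $\delta_i\ge\eta\Delta$ to ensure that adding one part to an almost heavy set makes it heavy. We do not know the order of $f(\n,\Delta)$ when parts of size $(2-o(1))\Delta$ are present.

Finally, our constants depend on $r$ through the Graph Removal Lemma. Tang and Zhao \cite{TZ} asked whether $r$ parts of size $2\Delta$ always give at least $\Delta^r$ ITs, and Buys, Kang and Ozeki \cite{BKO} conjectured the sharp bound $2\Delta^r$; see \cite{CBHKW} for recent progress. Our results do not settle this question.

\end{document}
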